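\documentclass[11pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Arboricity Nearly Balances Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-degenerate multigraph splits into $k$ forests that share the edges at every vertex almost equally. For a $k$-arboric multigraph the same argument needs $2k-1$ forests. With only $k$ forests, the best known bound on the error, due to H\"orsch, grows like $\log k$. We ask:
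\begin{center}
\textit{Can $k$ forests be balanced with an error that does not depend on $k$?}
\end{center}
We prove that they can:
\begin{center}
\textit{Every vertex $v$ can have degree $(1\pm\eps)\,d(v)/k\pm O(\log(2/\eps))$ in every forest.}
\end{center}
In particular, the error is $O(\log(2+\Delta/k))$ for maximum degree $\Delta$. Whether it is bounded by an absolute constant remains open.

The proof rests on a common strengthening of the Marcus--Spielman--Srivastava theorem and the matroid partition theorem for vectors. A union of $k$ bases can be divided with Kadison--Singer accuracy, and without losing a single basis. It follows that such a union can be repartitioned into $k$ bases that are all spectrally thin.

The same normalisation of vectors also removes the factor of two between arboricity and degeneracy in a fractional sense. Every $k$-arboric multigraph has a random $d$-degenerate subgraph that contains each edge with probability at least $1-(1-1/k)^d$.
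\end{abstract}

\section{Introduction}

Our graphs are finite and loopless, and they may have parallel edges. We write $d_F(v)$ for the number of edges of $F$ at a vertex $v$, and $\log$ for the binary logarithm. A graph is \emph{$k$-arboric} if its edges can be split into $k$ forests. It is \emph{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ \emph{back edges}, that is, edges to earlier vertices. A \emph{$k$-fold tree} is an edge-disjoint union of $k$ spanning trees. The \emph{imbalance} of a vertex $v$ in a decomposition $F_1,\dots,F_k$ of a graph $G$ is
\[
\max_i\,\bigl|d_{F_i}(v)-d_G(v)/k\bigr|.
\]

Decompositions of a $k$-degenerate graph are easy to control. Direct each edge to its later end, and split each vertex into a tail copy and a head copy. By a theorem of de Werra~\cite{deWerra}, the resulting bipartite graph has a $k$-edge-colouring in which, at every copy, the sizes of any two colour classes differ by at most one. Each vertex then has at most one back edge of each colour. So the colour classes are forests, and every imbalance is less than $2$. Similarly, for $d\le k$, keeping $d$ random back edges at each vertex (or all of them, if there are fewer) gives a $d$-degenerate subgraph that contains each edge with probability at least $d/k$.

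A $k$-arboric graph may have degeneracy $2k-1$, and then both arguments lose a factor of almost two. Laso\'n, Bosek, Gutowski and Przyby{\l}o~\cite{LBGP} recently measured this gap. They proved that a $k$-arboric graph becomes $k$-degenerate after deleting a subgraph of maximum degree at most $k-1$. The deleted part can hold a constant fraction of the edges, so their theorem does not by itself remove the loss. This leaves the question:
\begin{center}
\textit{Which decompositions of $k$-degenerate graphs survive in $k$-arboric graphs?}
\end{center}
We show that both constructions above survive approximately:
\begin{center}
\textit{The $k$ forests can be balanced, up to an error independent of $k$.}

\smallskip
\textit{The probability $d/k$ can be attained, up to a factor $1-d/(2k)$.}
\end{center}

The difficulty is that a $k$-fold tree has no slack. Every forest must be a spanning tree, so an approximate decomposition is not enough. We replace the missing vertex order by a weighting in which all edges have the same leverage score. We then colour almost all edges using the solution of the Kadison--Singer problem, and show that the colouring can be completed exactly.

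\subsection{Results}

Our main result on graphs is the following.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
For every integer $k\ge1$ and every $0<\eps\le1$, a $k$-arboric graph $G$ has a decomposition into $k$ forests in which every vertex $v$ has imbalance at most
\[
\eps\, d_G(v)/k+44\log(1/\eps)+410.
\]
\end{restatable}

The \emph{$(k+1)$-core} of a graph is what remains after repeatedly deleting vertices of degree at most $k$. It is empty exactly when the graph is $k$-degenerate. The next bound is therefore a constant both for $k$-degenerate graphs and for graphs of maximum degree $O(k)$.

\begin{restatable}{corollary}{corcore}\label{cor:core}
A $k$-arboric graph whose $(k+1)$-core has all degrees at most $\Delta\ge0$ has a decomposition into $k$ forests with every imbalance at most $44\log(1+\Delta/k)+413$.
\end{restatable}

The factor $\eps$ can also be moved from the degrees to the number of forests. The error is then independent of the degrees as well.

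\begin{restatable}{theorem}{thmslack}\label{thm:slack}
For every integer $k\ge1$ and every $0<\eps\le1$, a $k$-arboric graph has, for some $k'$ with $k\le k'\le(1+\eps)k$, a decomposition into $k'$ forests with every imbalance at most $44\log(1/\eps)+410$.
\end{restatable}

These results fall short of an absolute constant for all graphs with exactly $k$ forests. We conjecture that such a constant exists, but we do not prove it.

Theorem~\ref{thm:main} comes from a statement about vectors and matrices. A finite family $(u_e)_{e\in E}$ of vectors in $\C^r$ is a \emph{$k$-fold basis} if it can be partitioned into $k$ bases of $\C^r$. A family $(A_e)_{e\in E}$ of positive semidefinite matrices of a common size is an \emph{$\eps$-load} if
\[
\sum_{e\in E}A_e\preceq I\qquad\text{and}\qquad \tr A_e\le\eps\quad\text{for all }e\in E.
\]
The matrices need not be related to the vectors in any way. We write $A(F)=\sum_{e\in F}A_e$, and $\|\cdot\|$ for the operator norm.

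\begin{restatable}{theorem}{thmsplit}\label{thm:split}
Let $(u_e)_{e\in E}$ be a $k$-fold basis, let $(A_e)_{e\in E}$ be an $\eps$-load, and let $k=k_1+k_2$ for positive integers $k_1,k_2$. There is a partition $E=E_1\sqcup E_2$ such that, for $j=1,2$, the family $(u_e)_{e\in E_j}$ is a $k_j$-fold basis and
\[
\Bigl\|A(E_j)-\frac{k_j}{k}A(E)\Bigr\|\le 9\sqrt{\eps+1/k}.
\]
\end{restatable}

\begin{restatable}{theorem}{thmthin}\label{thm:thin}
There is an absolute constant $C$ such that every $k$-fold basis with an $\eps$-load $(A_e)_{e\in E}$ can be partitioned into $k$ bases $B_1,\dots,B_k$ with $\|A(B_i)\|\le C(\eps+1/k)$ for every $i$.
\end{restatable}

Both terms in Theorem~\ref{thm:thin} are needed. A single matrix can have norm $\eps$, and some $A(B_i)$ has norm at least $\|A(E)\|/k$.

Our last result compares arboricity with degeneracy directly.

\begin{restatable}{theorem}{thmdeg}\label{thm:deg}
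For all integers $k,d\ge1$, every $k$-arboric graph has a probability distribution on its $d$-degenerate subgraphs under which each edge is present with probability at least
\[
1-\Bigl(1-\frac1k\Bigr)^d\ \ge\ \frac dk\Bigl(1-\frac{d-1}{2k}\Bigr).
\]
\end{restatable}

\begin{restatable}{corollary}{cordeg}\label{cor:deg}
Let $0<\eps\le1$, $n\ge2$ and $k/d\ge 1000\,\eps^{-3}\ln n$. Every $k$-arboric graph on $n$ vertices decomposes into at most $(1+\eps)k/d$ graphs that are $d$-degenerate.
\end{restatable}

A $d$-degenerate graph is $d$-arboric, so a graph of arboricity $k$ always needs at least $k/d$ such parts. The following example shows that even the second-order term in Theorem~\ref{thm:deg} is right up to a factor of two.

\begin{example}
For $1\le d\le 2k-1$, the $k$-arboric graph $K_{2k}$ has no $d$-degenerate subgraph with more than a fraction $\frac dk\bigl(1-\frac{d-1}{4k-2}\bigr)$ of its edges.
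\end{example}

Indeed, such a subgraph has at most $2kd-\binom{d+1}{2}$ of the $k(2k-1)$ edges.

We prove Theorems~\ref{thm:split} and~\ref{thm:thin} in Section~\ref{sec:split}. The results on imbalance follow in Section~\ref{sec:balance}, and those on degenerate subgraphs in Section~\ref{sec:deg}.

\subsection{Related Work}

Kriesell conjectured that every $k$-fold tree splits into $k$ spanning trees whose degrees at each vertex differ by at most a constant $c_k$. H\"orsch~\cite{Horsch} proved this with $c_2\le5$ and $c_k\le22\log k$. Illingworth, Powierski, Scott and Tamitegama~\cite{IPST} improved the first bound to $c_2\le4$. For general $k$ these methods repeatedly rebalance pairs of trees, and the logarithm comes from the accumulated errors. Corollary~\ref{cor:core} gives $o(\log k)$ whenever $\Delta\le k^{1+o(1)}$. We use H\"orsch's theorem, but only on groups of $O(\eps^{-2})$ trees.

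A single spanning tree with degrees at most $\lceil d(v)/k\rceil+1$ exists in any $k$-fold tree, by the theorem of Singh and Lau~\cite{SinghLau}. That theorem does not ensure that the remaining edges form $k-1$ trees. For one prescribed set of elements, Akrami, Liu, Raj and V\'egh~\cite{ALRV} showed that the $k$ bases of any matroid that is a disjoint union of $k$ bases can be chosen to share the set equally, up to one element.

Marcus, Spielman and Srivastava~\cite{MSS} obtained partitions with the norm bound of Theorem~\ref{thm:thin} for matrices of rank one, with no requirement that the parts be bases. Anari and Oveis Gharan~\cite{AO} obtained one basis with this bound, for the load given by the vectors themselves. Theorem~\ref{thm:thin} gives all $k$ bases at once. The recent manuscript~\cite{OpenAI} on the strong thin tree conjecture concerns one tree that is thin on all cuts. We do not use it, and our results do not imply it.

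Several ingredients of our proofs are borrowed. The scaling in Lemma~\ref{lem:scale} is due to Barthe~\cite{Barthe} and Forster~\cite{Forster}. Bodmann, Casazza, Paulsen and Speegle~\cite{BCPS} used traces to verify the matroid partition condition for tight frames, and Lemma~\ref{lem:extend} carries this over to partial colourings. Repeated halving with summable errors appears in the work of Nitzan, Olevskii and Ulanovskii~\cite{NOU}. The vertex order in Section~\ref{sec:deg} is the one behind the spanning tree sampler of Aldous~\cite{Aldous} and Broder~\cite{Broder}.

\subsection{Applications}

Truszczy\'nski~\cite{Trusz} studied decompositions into forests of maximum degree at most $t$. For $k$ such forests to exist, the graph must be $k$-arboric and have maximum degree $\Delta\le tk$. By Corollary~\ref{cor:core}, these conditions are nearly sufficient, for all multigraphs and all $k$.

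\begin{corollary}
A $k$-arboric graph with $\Delta\le\bigl(t-44\log(1+t)-413\bigr)k$ decomposes into $k$ forests of maximum degree at most $t$.
\end{corollary}

Next, let $L_G$ be the Laplacian of a connected graph $G$, and let $L_e$ be the Laplacian of a single edge $e$. On the range of $L_G$, put $A_e=L_G^{-1/2}L_eL_G^{-1/2}$. These matrices sum to the identity, and $\tr A_e$ is the effective resistance of $e$. Applying Theorem~\ref{thm:thin} to the edges of $k$ disjoint spanning trees shows that thinness costs nothing in the size of a tree packing.

\begin{corollary}
Suppose that $G$ has $k$ edge-disjoint spanning trees and that every edge has effective resistance at most $\eps$. Then $G$ has $k$ edge-disjoint spanning trees $T_i$ with $L_{T_i}\preceq C(\eps+1/k)L_G$.
\end{corollary}

\section{Splitting a union of bases}\label{sec:split}

We use two known theorems. The first is the matroid partition theorem of Edmonds and Fulkerson~\cite{EF}, stated for vectors.

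\begin{theorem}\label{thm:partition}
Let $(v_e)_{e\in E}$ be a finite family of vectors and let $L_1,\dots,L_k\subseteq E$. The set $E$ can be partitioned into linearly independent sets $B_i\subseteq L_i$ if and only if, for every $F\subseteq E$,
\[
\sum_{i=1}^k\dim\spn\{v_e:e\in F\cap L_i\}\ge|F|.
\]
\end{theorem}

The second was proved for matrices of rank one by Marcus, Spielman and Srivastava~\cite{MSS}. The extension to arbitrary rank is due to Cohen, Br\"and\'en and Bownik; see~\cite[Theorem~1.1]{Bownik}.

\begin{theorem}\label{thm:MSS}
Let $X_1,\dots,X_s$ be independent random positive semidefinite matrices, each taking finitely many values. If $\sum_i\Ex X_i\preceq I$ and $\Ex\tr X_i\le\delta$ for all $i$, then $\|\sum_iX_i\|\le(1+\sqrt\delta)^2$ with positive probability.
\end{theorem}

Write $I-\sum_i\Ex X_i$ as a sum of positive semidefinite matrices of trace at most $\delta$, and add them to the list as constant variables. Since $2\sqrt\delta+\delta\le3\sqrt\delta$ for $\delta\le1$, we obtain the following form.

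\begin{observation}\label{obs:KS}
Under the assumptions of Theorem~\ref{thm:MSS} with $0<\delta\le1$, we have $\sum_i(X_i-\Ex X_i)\preceq3\sqrt\delta\,I$ with positive probability.
\end{observation}

We first bring a $k$-fold basis into a position where all vectors play the same role.

\begin{lemma}\label{lem:scale}
Let $(u_e)_{e\in E}$ be a $k$-fold basis of $\C^r$.
\begin{enumerate}
\item[(a)] For every $\delta>0$ there are weights $c_e>0$ such that the matrix $S=\sum_ec_eu_eu_e^*$ satisfies $|c_eu_e^*S^{-1}u_e-1/k|<\delta$ for all $e$.
\item[(b)] There are unit vectors $v_e\in\C^r$ with $\sum_ev_ev_e^*=kI$ such that, whenever $(v_e)_{e\in F}$ is linearly independent, so is $(u_e)_{e\in F}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in\mathbb R^E$, put
\[
S(x)=\sum_e\exp(x_e)\,u_eu_e^*,\qquad \Phi(x)=\ln\det S(x)-\frac1k\sum_ex_e.
\]
Let $B_1,\dots,B_k$ be bases partitioning $E$, and let $D_i>0$ be the squared modulus of the determinant of $B_i$. By the Cauchy--Binet formula, $\det S(x)\ge D_i\exp\bigl(\sum_{e\in B_i}x_e\bigr)$ for every $i$. Taking the geometric mean over $i$ shows that $\Phi$ is bounded below.

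For $\lambda>0$, let $x$ minimise $\Phi(x)+\lambda\|x\|^2$. Then
\[
\|\nabla\Phi(x)\|=2\lambda\|x\|\le2\sqrt{\lambda\,(\Phi(0)-\inf\Phi)},
\]
which tends to $0$ with $\lambda$. The coordinate $e$ of $\nabla\Phi(x)$ is $\exp(x_e)\,u_e^*S(x)^{-1}u_e-1/k$. This proves~(a).

For weights as in~(a), the vectors $\sqrt{kc_e}\,S^{-1/2}u_e$ have the same independent sets as the vectors $u_e$. Their outer products sum to $kI$, and their squared norms are within $k\delta$ of $1$. Let $(v_e)$ be a limit point of these families as $\delta\to0$. Linear independence is an open condition, so~(b) follows.
\end{proof}

The next lemma is the source of exactness. It says that a partial colouring can be completed as long as no colour exceeds its share in any direction.

\begin{lemma}\label{lem:extend}
Let $(v_e)_{e\in E}$ be unit vectors in $\C^r$ with $\sum_ev_ev_e^*=kI$, and let $k=k_1+k_2$ for positive integers $k_1,k_2$. Let $E=P_0\sqcup P_1\sqcup P_2$, where
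\[
\sum_{e\in P_j}v_ev_e^*\preceq k_jI\qquad\text{for }j=1,2.
\]
Then there is a partition $E=E_1\sqcup E_2$ such that $E_j\subseteq P_j\cup P_0$ and $(v_e)_{e\in E_j}$ is a $k_j$-fold basis for $j=1,2$.
\end{lemma}
\begin{proof}
We apply Theorem~\ref{thm:partition} with $k_j$ of the sets $L_i$ equal to $P_j\cup P_0$, for $j=1,2$. Put $S_c=\sum_{e\in P_c}v_ev_e^*$ for $c=0,1,2$, and fix $F\subseteq E$. Let $\Pi_0$ be the orthogonal projection onto the span of the vectors in $F\cap P_0$. For $j=1,2$, let $\Pi_j$ be the orthogonal projection onto the span of the vectors in $F\cap(P_j\cup P_0)$.

For $c=0,1,2$ we have $\tr(\Pi_cS_c)=\sum_{e\in P_c}\|\Pi_cv_e\|^2\ge|F\cap P_c|$. For $j=1,2$ we also have $\Pi_j\succeq\Pi_0$ and $k_jI-S_j\succeq0$. Hence
\[
k_j\tr\Pi_j=\tr(\Pi_jS_j)+\tr\bigl(\Pi_j(k_jI-S_j)\bigr)\ge|F\cap P_j|+\tr\bigl(\Pi_0(k_jI-S_j)\bigr).
\]
The two matrices $k_jI-S_j$ sum to $S_0$. Adding the two inequalities therefore gives
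\[
k_1\tr\Pi_1+k_2\tr\Pi_2\ge|F\cap P_1|+|F\cap P_2|+\tr(\Pi_0S_0)\ge|F|.
\]
So $E$ splits into $k$ independent sets, with $k_j$ of them assigned to $P_j\cup P_0$. As $|E|=\tr(kI)=kr$, all of them are bases.
\end{proof}

We can now restate and prove Theorem~\ref{thm:split}.

\thmsplit*
\begin{proof}
Put $\delta=\eps+1/k$ and $\eta=3\sqrt\delta$. The norm in the statement is at most $1$ for every partition, so we may assume that $\delta\le1$. Take the vectors $v_e$ from Lemma~\ref{lem:scale}(b), and define the block diagonal matrices
\[
Y_e=\tfrac1kv_ev_e^*\oplus A_e.
\]
They satisfy $Y(E)=I\oplus A(E)\preceq I$ and $\tr Y_e\le\delta$.

Let $p_j=\max\{0,k_j/k-\eta\}$ for $j=1,2$, and let $p_0=1-p_1-p_2$. Independently put each $e\in E$ into the set $P_c$ with probability $p_c$. Let $X_e$ be the matrix with three diagonal blocks, indexed by $c=0,1,2$, that has $Y_e$ in the chosen block and zero in the other two. By Observation~\ref{obs:KS}, some outcome of positive probability satisfies
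\begin{equation}\label{eq:three}
Y(P_c)\preceq p_cY(E)+\eta I\qquad\text{for }c=0,1,2.
\end{equation}

Let $j\in\{1,2\}$. If $p_j>0$, the first block of~\eqref{eq:three} gives $\sum_{e\in P_j}v_ev_e^*\preceq k(p_j+\eta)I=k_jI$. If $p_j=0$, then $P_j$ is empty and the same bound holds. So Lemma~\ref{lem:extend} gives a partition $E=E_1\sqcup E_2$ with $E_j\subseteq P_j\cup P_0$. Each $E_j$ is a $k_j$-fold basis for the vectors $v_e$, and hence for the vectors $u_e$.

Finally, $p_j+p_0=1-p_{3-j}\le k_j/k+\eta$. The second block of~\eqref{eq:three} and $A(E)\preceq I$ give
\[
A(E_j)\preceq(p_j+p_0)A(E)+2\eta I\preceq\frac{k_j}{k}A(E)+3\eta I.
\]
The two matrices $A(E_j)-\frac{k_j}kA(E)$ sum to zero. Thus both have norm at most $3\eta=9\sqrt\delta$.
\end{proof}

We shall apply this theorem repeatedly, dividing a number $m\ge2$ into $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. Both parts lie between $m/3$ and $2m/3$. Since $1/(1-\sqrt{2/3})<5.5$, the errors can be summed as follows.

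\begin{observation}\label{obs:sum}
If the numbers $m_1,\dots,m_s$ exceed $M>0$ and $m_{i+1}\le2m_i/3$ for all $i<s$, then $\sum_im_i^{-1/2}\le5.5\,M^{-1/2}$.
\end{observation}

\thmthin*
\begin{proof}
Put $\lambda=\max\{\eps,1/k\}$ and $M=50000$. Suppose that $F\subseteq E$ is an $m$-fold basis with $m>M$ and that $\|A(F)\|\le\beta m\lambda$ for some $\beta\ge1$. The matrices $A_e/(\beta m\lambda)$ for $e\in F$ form a $(1/m)$-load. Theorem~\ref{thm:split} divides $F$ into an $m_1$-fold basis $F_1$ and an $m_2$-fold basis $F_2$, where $m_1=\lfloor m/2\rfloor$ and $m_2=\lceil m/2\rceil$, with
\[
\|A(F_j)\|\le\beta\lambda\bigl(m_j+9\sqrt{2m}\bigr)\le\beta\Bigl(1+\frac{39}{\sqrt m}\Bigr)m_j\lambda.
\]
Start from $F=E$ and $\beta=1$, and continue until every part is an $m$-fold basis with $m\le M$. By Observation~\ref{obs:sum}, the value of $\beta$ never exceeds $\exp(39\cdot5.5/\sqrt M)<3$. Now split each part into bases arbitrarily. Every resulting basis $B$ satisfies $\|A(B)\|\le3M\lambda$.
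\end{proof}

\section{Balanced forests}\label{sec:balance}

Represent the edges of a connected graph by their signed incidence vectors, with the coordinate of one vertex deleted. The independent sets are then the forests, and $k$-fold trees are $k$-fold bases.

Every $k$-arboric graph $G$ lies in a $k$-fold tree $G^+$. To build it, add a new vertex $z$ and, for each of the $k$ spanning forests, join $z$ to one vertex of each component. A vertex $v$ of $G$ receives at most $k$ new edges. They are parallel, so any tree contains at most one of them. This gives the following.

\begin{observation}\label{obs:apex}
Every vertex $v$ of $G$ satisfies $d_{G^+}(v)\le d_G(v)+k$. Deleting $z$ from a decomposition of $G^+$ into $k$ trees gives a decomposition of $G$ into $k$ forests, and increases each imbalance by at most $1$.
\end{observation}

For few trees we use the theorem of H\"orsch~\cite{Horsch}.

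\begin{theorem}\label{thm:horsch}
Every $m$-fold tree has a decomposition into spanning trees $T_1,\dots,T_m$ with $|d_{T_i}(v)-d_{T_j}(v)|\le22\log m$ for all $v$, $i$ and $j$.
\end{theorem}

In particular, every imbalance in this decomposition is at most $22\log m$. We now have all that is needed for Theorem~\ref{thm:main}.

\thmmain*
\begin{proof}
Put $M=(600/\eps)^2$. Let $H$ be an $m$-fold tree on the vertex set of $G^+$, with $m>M$. For an edge $e$ of $H$, let $A_e$ be the diagonal matrix, indexed by the vertices, with entry $1/d_H(v)$ at each end $v$ of $e$ and zero elsewhere. These matrices sum to $I$. Every degree in $H$ is at least $m$, so they form a $(2/m)$-load.

Theorem~\ref{thm:split} divides $H$ into an $m_1$-fold tree $H_1$ and an $m_2$-fold tree $H_2$, where $m_1=\lfloor m/2\rfloor$ and $m_2=\lceil m/2\rceil$, such that every vertex $v$ satisfies
\[
\Bigl|d_{H_j}(v)-\frac{m_j}md_H(v)\Bigr|\le9\sqrt{3/m}\;d_H(v).
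\]
Dividing by $m_j\ge m/3$, we get
\begin{equation}\label{eq:ratio}
\Bigl|\frac{d_{H_j}(v)}{m_j}-\frac{d_H(v)}m\Bigr|\le\frac{47}{\sqrt m}\cdot\frac{d_H(v)}m.
\end{equation}

Start from $G^+$, and continue until every part is an $m$-fold tree with $m\le M$. Along the sequence of divisions leading to any one part, the numbers $47/\sqrt m$ sum to at most $47\cdot5.5/\sqrt M<\eps/2$, by Observation~\ref{obs:sum}. By~\eqref{eq:ratio}, each final $m$-fold tree $H$ therefore satisfies
\[
\Bigl(1-\frac\eps2\Bigr)\frac{d_{G^+}(v)}k\le\frac{d_H(v)}m\le\exp\Bigl(\frac\eps2\Bigr)\frac{d_{G^+}(v)}k\le(1+\eps)\frac{d_{G^+}(v)}k.
\]
Apply Theorem~\ref{thm:horsch} to each final part. We obtain a decomposition of $G^+$ into $k$ trees in which $v$ has imbalance at most $\eps\,d_{G^+}(v)/k+22\log M$. Since $22\log M<44\log(1/\eps)+407$, Observation~\ref{obs:apex} completes the proof.
\end{proof}

\corcore*
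\begin{proof}
Apply Theorem~\ref{thm:main} to the core, with $\eps=1/(1+\Delta/k)$. Every imbalance there is at most $44\log(1+\Delta/k)+411$.

Order the vertices with the core first, followed by the other vertices in the reverse of the order of their deletion. Each vertex outside the core has at most $k$ back edges. Colour the edges outside the core using de Werra's theorem, as in the introduction. This adds less than $2$ to each imbalance. Every vertex outside the core has at most one back edge of each colour, so the colour classes remain forests.
\end{proof}

When a few extra forests are allowed, no edge needs to be left uncoloured, and the degrees can be controlled additively.

\begin{lemma}\label{lem:half}
For $m\ge4$, an $m$-arboric graph $H$ decomposes into two $\lceil m/2+6\sqrt m\,\rceil$-arboric graphs $H_1,H_2$ with $|d_{H_j}(v)-d_H(v)/2|\le7\sqrt m$ for all $v$ and $j$.
\end{lemma}
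\begin{proof}
Apply Lemma~\ref{lem:scale}(b) to $H^+$ and keep the vectors $v_e$ of the edges of $H$. Their outer products sum to at most $mI$, and independent sets of them are forests. Orient $H$ with in-degrees at most $m$, by directing each of its $m$ forests away from a set of roots. Let $D_e$ be the diagonal matrix with a single entry $1$ at the head of $e$, and put
\[
Y_e=\tfrac1m\bigl(v_ev_e^*\oplus D_e\bigr).
\]
Then $Y(H)\preceq I$ and $\tr Y_e=2/m$.

At each vertex, group the outgoing edges into pairs and at most one single edge. Independently for each group, choose one of two assignments with equal probability. The two edges of a pair go to different graphs $H_1,H_2$, and a single edge goes to either one. For a group $g$, put $X_g=Y(g\cap H_1)\oplus Y(g\cap H_2)$. Observation~\ref{obs:KS} with $\delta=4/m$ gives an outcome with
\[
Y(H_j)\preceq\tfrac12Y(H)+\tfrac{6}{\sqrt m}I\qquad\text{for }j=1,2.
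\]

By the first block, $\sum_{e\in H_j}v_ev_e^*\preceq(m/2+6\sqrt m)I$. Taking the trace on the span of a set $F\subseteq H_j$, we see that $|F|$ is at most $m/2+6\sqrt m$ times the dimension of this span. Theorem~\ref{thm:partition} now gives the bound on the arboricity.

By the second block, the in-degree of each vertex in $H_j$ exceeds half of its in-degree in $H$ by at most $6\sqrt m$. As this holds for both $j$, it also falls short by at most $6\sqrt m$. The out-degree differs from half by at most $1/2$.
\end{proof}

\thmslack*
\begin{proof}
Put $M=(600/\eps)^2$, $m_0=k$ and $m_{i+1}=\lceil m_i/2+6\sqrt{m_i}\,\rceil$. While $m_i>M$, we have
\[
m_i/2\le m_{i+1}\le m_i/2+7\sqrt{m_i}\le2m_i/3.
\]
Let $h$ be the first index with $m_h\le M$. Applying Lemma~\ref{lem:half} for $h$ rounds divides the graph $G$ into $2^h$ graphs, each $m_h$-arboric. Put $k'=2^hm_h$. By Observation~\ref{obs:sum}, the sum $\sigma=\sum_{i<h}14/\sqrt{m_i}$ is less than $\eps/2$. Hence $k\le k'\le k\exp(\sigma)\le(1+\eps)k$.

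For a part $H$ present after $i$ rounds, consider the quantity $d_H(v)/(2^{h-i}m_h)$. Initially it equals $d_G(v)/k'$. Since $2^{h-i-1}m_h\ge m_{i+1}\ge m_i/2$, the next round changes it by at most $14/\sqrt{m_i}$. So every final part $H$ satisfies $|d_H(v)/m_h-d_G(v)/k'|\le\sigma<1$.

Divide each final part into $m_h$ forests, using Theorem~\ref{thm:horsch} and Observation~\ref{obs:apex}. Every imbalance in the resulting decomposition is at most $22\log M+2<44\log(1/\eps)+410$.
\end{proof}

\section{Degenerate subgraphs}\label{sec:deg}

Give the edges of a connected graph positive conductances $c_e$. The associated random walk leaves its current vertex along an edge chosen with probability proportional to its conductance. Let $R_e$ be the effective resistance between the ends of $e$. In the notation of Lemma~\ref{lem:scale}, $R_e=u_e^*S^{-1}u_e$.

We use Kirchhoff's formula in the following form~\cite[Chapters~2 and~4]{LP}. If $e$ joins $u$ to $v$, then a walk started at $u$ first enters $v$ through $e$ with probability $c_eR_e$.

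Run the walk from a fixed vertex, and order the vertices by the time of their first visit. Let $N_v$ be the random set of back edges of $v$. The next lemma shows that a vertex is unlikely to collect many more than $1/q$ back edges from any fixed set.

\begin{lemma}\label{lem:walk}
Suppose that $c_eR_e\ge q>0$ for every edge $e$. For every vertex $v$, every set $F$ of edges and every integer $d\ge1$,
\[
\Ex\min\{d,|N_v\cap F|\}\ge\bigl(1-(1-q)^d\bigr)\,\Ex|N_v\cap F|.
\]
\end{lemma}
\begin{proof}
We may assume that the walk does not start at $v$, as otherwise both sides are zero. List the edges of $N_v\cap F$ as $e_1,e_2,\dots$, in the order in which their other ends are first visited. Break ties between parallel edges in a fixed way. Put $a_j=\Pr(|N_v\cap F|\ge j)$. Let $Q_j$ be the event that $e_j$ exists and that the walk first enters $v$ through $e_j$.

Consider the first time at which at least $j$ edges of $F$ join $v$ to visited vertices. The edge $e_j$ exists exactly when this time comes before the first visit to $v$. In that case $e_j$ is determined by the walk so far, and the walk is at its other end. The strong Markov property and Kirchhoff's formula give $\Pr(Q_j)\ge qa_j$.

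The events $Q_i$ are pairwise disjoint, and for $i\ge j$ each of them implies that $e_j$ exists. With $t_j=\sum_{i\ge j}a_i$, we therefore have
\[
t_j-t_{j+1}=a_j\ge\sum_{i\ge j}\Pr(Q_i)\ge qt_j.
\]
Hence $t_{d+1}\le(1-q)^dt_1$. It remains to note that $t_1=\Ex|N_v\cap F|$ and that $t_1-t_{d+1}=\Ex\min\{d,|N_v\cap F|\}$.
\end{proof}

\thmdeg*
\begin{proof}
Passing to $G^+$, we may assume that the graph is a $k$-fold tree, with edge set $E$. Put $p=1-(1-1/k)^d$. By the minimax theorem, it is enough to find, for any nonnegative edge weights $w$, a $d$-degenerate subgraph of weight at least $p\,w(E)$.

Fix $0<q<1/k$. By Lemma~\ref{lem:scale}(a), there are conductances with $c_eR_e\ge q$ for all $e$. Take the random order defined above. Let $D$ consist of the $d$ heaviest back edges of each vertex, or all of its back edges if there are fewer. Then $D$ is $d$-degenerate.

For $\theta\ge0$, let $F_\theta$ be the set of edges of weight greater than $\theta$. The sets $N_v$ partition $E$, so Lemma~\ref{lem:walk} gives
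\begin{align*}
\Ex\,w(D)&=\int_0^\infty\sum_v\Ex\min\{d,|N_v\cap F_\theta|\}\,d\theta\\
&\ge\bigl(1-(1-q)^d\bigr)\int_0^\infty|F_\theta|\,d\theta=\bigl(1-(1-q)^d\bigr)\,w(E).
\end{align*}
There are only finitely many subgraphs, so we may let $q$ tend to $1/k$. The second bound in the theorem is the inequality $(1-1/k)^d\le1-d/k+\binom d2/k^2$.
\end{proof}

\cordeg*
\begin{proof}
Put $\kappa=k/d$, $L=\lfloor\eps\kappa/4\rfloor$ and $t=\lfloor(1+\eps)\kappa\rfloor$. The assumption on $\kappa$ gives $L\ge\eps\kappa/8$ and $t\ge(1+\eps/2)\kappa$. Use Theorem~\ref{thm:deg} to sample independent $Ld$-degenerate subgraphs $D_1,\dots,D_t$, and fix an $Ld$-degenerate order of all vertices for each of them. Each $D_i$ contains each edge with probability at least $(1-\eps/8)L/\kappa$.

Let $y_i(e)$ be the fraction of the parallel class of $e$ that lies in $D_i$. For fixed $e$, these are independent random variables in $[0,1]$. Their sum has mean at least
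\[
(1+\eps/2)(1-\eps/8)L\ge(1+\eps/4)L.
\]
By Chernoff's inequality, the sum is less than $L$ with probability at most $\exp(-\eps^2L/50)<n^{-2}$. There are fewer than $n^2$ parallel classes, so some outcome has $\sum_iy_i(e)\ge L$ for all $e$.

For each $i$, let the edge $e$ send the amount $y_i(e)/L$ to the pair $(v,i)$, where $v$ is the later end of $e$ in the $i$-th order. Every edge sends at least $1$ in total. The pair $(v,i)$ receives $1/L$ times the number of back edges of $v$ in $D_i$, which is at most $d$. By the integrality of bipartite flows, each edge can be assigned to one of its $t$ pairs so that no pair receives more than $d$ edges. The edges assigned to pairs with index $i$ form a graph that is $d$-degenerate in the $i$-th order.
\end{proof}

Theorem~\ref{thm:deg} shows that $k/d+O(1)$ parts suffice fractionally. We conjecture that the same is true integrally, with no condition on the number of vertices.

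\end{document}
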